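\documentclass[12pt,reqno]{article}
\usepackage{fullpage,mathtools,enumitem,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ffi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Db}{\underline{D}}
\newcommand{\Xb}{\underline{X}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\no}[1]{\|#1\|_\omega}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

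\title{The optimal amplitude for global high-frequency solutions to semi-linear wave equations with a null structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an outgoing spherical wave train of wavelength $\lambda$ and amplitude $\lambda^\sigma$ for a semi-linear wave system with a null structure on $\R^{3+1}$. Touati proved global existence for $\sigma=1$, a small profile and prepared data. We prove it for every $\sigma\geq\frac12$, every profile and unprepared data, when $\lambda$ is small, and we show that it fails for every $\sigma<\frac12$. At $\sigma=\frac12$ the energy is of order $\lambda^{-1}$. The result follows from a criterion which assumes no oscillatory structure. It also covers short pulses, and incoming waves of the critical amplitude $\lambda$ with a small profile, which we follow through their focus.
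\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the result}

This article determines how large a spherical wave train can be without destroying global existence for the system
\begin{equation}\label{main}
\Box\Phi=Q(\dr\Phi,\dr\Phi)
\end{equation}
on $\R_+\times\R^3$. Here $\Box=-\dr_t^2+\Delta$, $\Phi$ takes values in $\R^d$ and $Q$ is a null form. The model data are
\begin{equation}\label{train}
\Phi_{\lambda|t=0}=\ffi_0+\lambda^\sigma F_0\cos\left(\frac r\lambda\right),\qquad
\dr_t\Phi_{\lambda|t=0}=\ffi_1+\lambda^{\sigma-1}F_0\sin\left(\frac r\lambda\right),
\end{equation}
where $(\ffi_0,\ffi_1)$ is small and $F_0$ is supported in an annulus. Touati \cite{T} proved global existence, uniformly in $\lambda$, under three conditions: $\sigma=1$, $F_0$ is small, and a suitable corrector is added to the velocity. We remove the last two conditions and find the exact range of $\sigma$. The following statement is informal; the precise ones are in Section \ref{sec main}.

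\begin{thm}\label{rough}
Let $(\ffi_0,\ffi_1)$ be small and let $\ffi$ be the solution of \eqref{main} with these data.
\begin{itemize}
\item If $\sigma\geq\frac12$, then for every smooth $F_0$ and every small $\lambda$ the solution with data \eqref{train} is global. Its gradient is that of $\ffi+\lambda^\sigma F\cos\left(\frac{t-r}\lambda\right)$, where $F$ solves a linear transport equation, up to an error $O\big(r^{-1}(\lambda^{2\sigma-1}+\lambda^\sigma|\log\lambda|)\big)$.
\item If $\sigma<\frac12$, there are a null form and a profile $F_0$ for which the solution blows up for every small $\lambda$, with $(\ffi_0,\ffi_1)=O(\lambda^\infty)$.
\item For $\sigma=1$ and small profiles, the data need not be outgoing. The solution is global for all $\lambda\in(0,1]$ and all small periodic profiles of position and velocity.
\end{itemize}
\end{thm}

Two features of this theorem should be noted.
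\begin{itemize}
\item The energy of \eqref{train} is of order $\lambda^{2\sigma-2}$. It is small in \cite{T}, while here it reaches $\lambda^{-1}$ and the gradient reaches $\lambda^{-1/2}$ on a region of unit size.
\item An incoming wave of amplitude $\lambda$ has amplitude $1$ at its focus, which is critical for the scaling of \eqref{main}. The third statement therefore crosses a non-linear caustic. It is false for large profiles.
\end{itemize}

Small data global existence for \eqref{main} is due to Klainerman \cite{Kl} and Christodoulou \cite{Ch}. Large data results were obtained by Wang and Yu \cite{WY}, by Yang \cite{Y} for data spread at large radii, and by Miao, Pei and Yu \cite{MPY}. The last work is the closest to ours after \cite{T}. It treats a single outgoing pulse of width $\lambda$ and amplitude $\lambda^{1/2}$, whose energy is bounded. Our wave trains consist of about $\lambda^{-1}$ such pulses side by side, and our criterion covers both situations (Remark \ref{rem pulse}). Zhang and Zhou \cite{ZZ} recently proved global existence for quasi-linear null equations under an almost scale invariant $L^2$ condition with angular regularity. If their $\dr u$ plays the role of $\Phi$, this condition requires $\sigma>\frac32$ for a wave train. The focusing of radial pulses for power non-linearities was studied by Carles and Rauch \cite{CR}.

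The blow-up for $\sigma<\frac12$ uses the linear instability which Anderson and Zbarsky \cite{AZ} found for plane waves, together with Nirenberg's exponential substitution. The exponent $\frac12$ and the iterated integral in our criterion are familiar from rough paths \cite{Ly}; see \cite{BLS} for this threshold in one-dimensional wave maps.

\subsection{Strategy of proof}

We do not build a high order expansion. We commute the equation with rotations and accept roughness in the radial direction, as in the angularly regular spacetimes of Luk and Rodnianski \cite{LR}. Spacetime is divided into two regions.

\subsubsection{The wave zone}

The large wave lives where $u=t-r$ is bounded and negative. Let $\nu$ be its amplitude. The coefficients of the linearized equation have size $\nu^{-1}$, so a direct energy estimate loses an exponential of a power of $\nu^{-1}$. However these coefficients are $u$-derivatives of quantities of size $\nu$. We use the multiplier $v^2\dr_v+\nu^2\dr_u$, with $v=t+r$, and integrate by parts in $u$. This seems to lose an angular derivative, but the losing terms add up to a divergence on the sphere. The cancellation is of the same nature as the trilinear compensated compactness in \cite{HL}. The weight $v^2$ comes from the conformal method of \cite{Ch}; see also \cite{DR}.

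\subsubsection{The focus}

Once the large wave has left, an incoming wave remains. It is small only in an $L^\infty$-based critical norm, and its gradient has size $r^{-1}$ near the axis for a long time. We construct a scale invariant space for such solutions. A wave of time frequency $M$ and angular frequency $\ell$ is measured in $L^2$ on null strips of width $\ell/M$, where an energy estimate holds without loss. The interaction of incoming and outgoing waves diverges logarithmically. We remove it by a normal form based on the classical identity $2Q_0(\dr a,\dr\phi)=\Box(a\phi)-a\Box\phi-\phi\Box a$, as in \cite{KM}. No decay in time is used, a point of view shared with \cite{LOY} in spherical symmetry and with \cite{ZZ}.

\subsection{What is not proved}

We only treat spherical phases, a small background and smooth data; the constants depend on finitely many derivatives. We do not reprove the $O(\lambda^2)$ remainder which \cite{T} obtains for prepared data. Without the corrector that estimate is false even for $Q=0$: if $F_0$ is radial and $\sigma=1$, then $(\Phi_\lambda-\ffi)(t,0)=\lambda(rF_0)'(t)\cos(t/\lambda)$. Finally, our counterexamples concern particular systems.

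\section{Preliminaries}

\subsection{Notations and function spaces}

\subsubsection{Coordinates and derivatives}

We write $x=r\omega$, $u=t-r$, $v=t+r$, $L=\dr_t+\dr_r=2\dr_v$ and $\Lb=\dr_t-\dr_r=2\dr_u$. The rotation fields are $\Omega_1,\Omega_2,\Omega_3$, and $\Delta_\omega=\sum_j\Omega_j^2$. We denote by $\psi^{[n]}$ the vector of all $\Omega^\alpha\psi$, where $\alpha$ is a word of length at most $n$. The norm of $L^2(\mathbb S^2)$ is $\no{\cdot}$. We fix $R>1$ and $\delta\in(-\frac12,\frac12)$, and set
\[
A_0^R=\{R^{-1}\leq r\leq R\},\qquad u_0=\frac1{8R},\qquad \Dom=\{t\geq0,\ -R\leq u\leq-u_0\}.
\]
We call $\Dom$ the wave zone. We fix an even $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$. The function $\theta(r)=1-\chi(r/2)$ vanishes for $r\leq1$ and equals $1$ for $r\geq2$.

\subsubsection{Null forms}

Each component of $Q(\dr\Phi,\dr\Phi')$ is a linear combination of
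\[
Q_0(\dr\phi,\dr\phi')=-\dr_t\phi\,\dr_t\phi'+\nabla\phi\cdot\nabla\phi',\qquad
Q_{\alpha\beta}(\dr\phi,\dr\phi')=\dr_\alpha\phi\,\dr_\beta\phi'-\dr_\beta\phi\,\dr_\alpha\phi',
\]
where $\phi,\phi'$ are components of $\Phi,\Phi'$. We may assume that $Q$ is symmetric in $(\Phi,\Phi')$. In the null frame, each of these scalar forms reads
\begin{equation}\label{frame}
p_+\Lb\phi\,L\phi'+p_-L\phi\,\Lb\phi'+r^{-1}\left(\Omega\phi\cdot\dr\phi'+\dr\phi\cdot\Omega\phi'\right).
\end{equation}
Here $p_\pm$ are affine functions of $\omega$, equal to $-\frac12$ for $Q_0$, and the dots are bilinear maps with coefficients polynomial in $\omega$.

\subsubsection{Function spaces}

We set $\|y\|_{H^n_\delta}=\sum_{j\leq n}\|\langle x\rangle^{\delta+j}\nabla^jy\|_{L^2}$. For $M\in2^\Z$, let $P_{\leq M}$ be the Fourier multiplier on $\R$ with symbol $\chi(\tau/M)$, and let $P_M=P_{\leq M}-P_{\leq M/2}$. The norm of the Besov space $B=B^0_{\infty,1}(\R)$ is $\|y\|_B=\|P_{\leq1}y\|_{L^\infty}+\sum_{M\geq2}\|P_My\|_{L^\infty}$. If $y$ depends on other variables, the $L^\infty$ norms include them. We use the standard bounds
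\begin{equation}\label{besov}
\|yy'\|_B\lesssim\|y\|_{C^{1/2}}\|y'\|_B,\qquad\sup_\tau\|e^{i\tau\,\cdot}\|_B\lesssim1.
\end{equation}
For smooth $f,g:\R^3\to\R^d$ supported in $A_0^R$ we define
\[
\|f\|_\Omega=\|f^{[20]}\|_{L^\infty},\qquad\|g\|_{\mathcal B}=\|g^{[20]}\|_B,\qquad
\mathcal A(f)=\sum_{|\alpha|+|\beta|\leq20}\sup_{r,\omega}\left|\int_r^\infty\Omega^\alpha f\otimes\dr_r\Omega^\beta f\,\d r'\right|.
\]
In $\|g\|_{\mathcal B}$ the multipliers act in $r$, and $g$ is extended by zero to $r\leq0$. We call $\mathcal A(f)$ the \emph{area} of $f$.

\subsection{Useful estimates}

We use the standard local theory for \eqref{main}, with or without a smooth source. Smooth data have a smooth local solution in their domain of dependence. It can be continued as long as its gradient stays bounded, and it is unique among locally Lipschitz solutions.

Let $Z$ denote the translations, the Lorentz fields and the scaling field. The next result is Proposition 5.1 of \cite{T} for $N=26$, with the pointwise bounds established in its proof.

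\begin{prop}[\cite{T}]\label{background}
If $\e=\|\ffi_0\|_{H^{27}_\delta}+\|\ffi_1\|_{H^{26}_{\delta+1}}$ is small enough, the solution $\ffi$ of \eqref{main} with data $(\ffi_0,\ffi_1)$ is global. For $|I|\leq23$,
\[
|Z^I\ffi|\lesssim\frac{\e(1+|u|)^{1/2}}{1+v},\qquad\text{and}\qquad|Z^I\ffi|\lesssim\frac{\e}{(1+v)(1+|u|)^{\delta+1/2}}\quad\text{if }u\leq0.
\]
\end{prop}

By time reversal $\ffi$ also exists for $t\leq0$. Set $\bar\psi=r\ffi$. In $\Dom$ we have
\begin{equation}\label{bg}
|\dr_u^i(v\dr_v)^j\Omega^\alpha\bar\psi|\lesssim\e\quad\text{for }i+j+|\alpha|\leq23,\qquad|\dr_v\bar\psi^{[5]}|\lesssim\e r^{-\frac32-\delta}.
\end{equation}
The first bound holds because $u$ is bounded and the scaling field is $u\dr_u+v\dr_v$. The second holds at $t=0$ for all $r\geq u_0$. Moreover the equation, \eqref{frame} and Proposition \ref{background} give $|\dr_u\dr_v\bar\psi^{[5]}|\lesssim\e v^{-2}(1+|u|)^{-\delta-1/2}$ for $u\leq-u_0$. It remains to integrate in $u$ from $t=0$.

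\section{Main result}\label{sec main}

We consider the data
\begin{equation}\label{data}
\Phi_{|t=0}=\ffi_0+f,\qquad\dr_t\Phi_{|t=0}=\ffi_1-\dr_rf+g.
\end{equation}
Thus $g$ measures the failure of the perturbation to be outgoing. Let $H$ solve the linear transport equation
\begin{equation}\label{transport}
\left(\dr_t+\dr_r+\frac1r\right)H=-Q(\dr\ffi,H\,\dr u),\qquad H_{|t=0}=f.
\end{equation}
It is supported in $\{R^{-1}\leq r-t\leq R\}$.

\begin{thm}\label{thm main}
There exists $\e_0=\e_0(Q,R,\delta)>0$, and for every $K\geq1$ there exist $\mu_0,C>0$, with the following property. Let $\ffi_0,\ffi_1,f,g$ be smooth, with $f,g$ supported in $A_0^R$, and assume
\begin{align}
\|\ffi_0\|_{H^{27}_\delta}+\|\ffi_1\|_{H^{26}_{\delta+1}}&\leq\e_0,\nonumber\\
\|f\|_\Omega\,\|\dr_rf\|_\Omega&\leq K,\label{hypK}\\
\mu:=\|f\|_\Omega+\mathcal A(f)+\|g\|_{\mathcal B}&\leq\mu_0.\label{hypmu}
\end{align}
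Then \eqref{main} has a unique global smooth solution with data \eqref{data}, and
\begin{equation}\label{conclusion}
|\Phi-\ffi|\leq C\mu|\log\mu|,\qquad r|\dr(\Phi-\ffi-H)|\leq C\mu\left(|\log\mu|+\|\dr_rf\|_\Omega\right).
\end{equation}
In $\Dom$ these bounds hold with $1$ in place of $|\log\mu|$.
\end{thm}

\begin{coro}\label{coro}
Let $(\ffi_0,\ffi_1)$ be as in Theorem \ref{thm main}.
\begin{enumerate}[label=(\roman*)]
\item Let $\sigma\geq\frac12$ and let $F_0$ be smooth and supported in $A_0^R$. There is $\lambda_0>0$, independent of $(\ffi_0,\ffi_1)$, such that the solution with data \eqref{train} is global for $\lambda\leq\lambda_0$. If $\|F_0\|_{C^{22}}$ is small, one can take $\lambda_0=1$. If $F$ solves \eqref{transport} with data $F_0$, then
\[
|\Phi_\lambda-\ffi|\lesssim\lambda^\sigma\log\tfrac2\lambda,\qquad
r\left|\dr\left(\Phi_\lambda-\ffi-\lambda^\sigma F\cos\tfrac{t-r}\lambda\right)\right|\lesssim\lambda^{2\sigma-1}+\lambda^\sigma\log\tfrac2\lambda.
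\]
\item Let $F_0(x,\vartheta)$ and $F_1(x,\vartheta)$ be smooth, supported in $x\in A_0^R$, $2\pi$-periodic in $\vartheta$ and small enough in $C^{24}$. For every $\lambda\in(0,1]$, the solution with data
\[
\big(\ffi_0+\lambda F_0(x,r/\lambda),\ \ffi_1+F_1(x,r/\lambda)\big)
\]
is global.
\end{enumerate}
\end{coro}

\begin{proof}
In (i), $f=\lambda^\sigma F_0\cos(r/\lambda)$, $g=\lambda^\sigma\dr_rF_0\cos(r/\lambda)$ and $H=\lambda^\sigma F\cos(u/\lambda)$. We have $\|f\|_\Omega\lesssim\lambda^\sigma$, $\|\dr_rf\|_\Omega\lesssim\lambda^{\sigma-1}$ and, by \eqref{besov}, $\|g\|_{\mathcal B}\lesssim\lambda^\sigma$. The leading term in the integrand of the area is a multiple of $\lambda^{2\sigma-1}\sin(2r/\lambda)$, so one integration by parts gives $\mathcal A(f)\lesssim\lambda^{2\sigma}$. Hence \eqref{hypK} holds uniformly in $\lambda$ and $\mu\lesssim\lambda^\sigma$. The constants tend to $0$ with $\|F_0\|_{C^{22}}$.

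In (ii), $\|f\|_\Omega$, $\|\dr_rf\|_\Omega$ and hence $\mathcal A(f)$ are small. So is the norm of $g=(F_1+\dr_\vartheta F_0+\lambda\dr_rF_0)(x,r/\lambda)$, by Fourier expansion in $\vartheta$ and \eqref{besov}.
\end{proof}

\begin{remark}\label{rem pulse}
In (i) one may add $\lambda^\sigma F_1(x,r/\lambda)$ to the velocity, with $F_1$ smooth and periodic; this is the form of the corrector of \cite{T}. Theorem \ref{thm main} also applies to the short pulse $f=\lambda^{1/2}f_0(\frac{r-1}\lambda,\omega)$ with any smooth compactly supported $f_0$, since then $\mathcal A(f)=O(\lambda)$. It allows $g=g_0(\frac{r-1}\lambda,\omega)$ with $g_0$ small, whereas \cite{MPY} requires $g=O(\lambda^{1/2})$.
\end{remark}

The bound \eqref{hypK}, the smallness of the area and the smallness of $g$ are all needed.

\begin{thm}\label{thm sharp}
Let $R=4$. In each of the following cases there is a null form for which the solution blows up before $t=3$, for all small $\lambda$.
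\begin{enumerate}[label=(\alph*)]
\item For any given $\sigma<\frac12$: the data \eqref{train}, with a fixed $F_0$, with $\ffi_0=0$, and with $\ffi_1$ supported in $A_0^R$ and $O(\lambda^N)$ in $C^N$ for every $N$.
\item Certain data \eqref{data} with $\ffi=0$, $\|f\|_\Omega+\|g\|_{\mathcal B}=O(\lambda^{1/2})$ and $\|\dr_rf\|_\Omega=O(\lambda^{-1/2})$.
\item The data \eqref{data} with $\ffi=0$, $f=0$ and $g=g_0\cos(r/\lambda)$, for a fixed smooth $g_0$.
\end{enumerate}
\end{thm}

\section{Construction of the ansatz}\label{sec ansatz}

In Sections \ref{sec ansatz}, \ref{sec zone} and \ref{sec glue}, implicit constants depend only on $Q,R,\delta,K$, and $\mu_0$ is small in terms of them. We set $\nu=\|f\|_\Omega$, or $\nu=\mu$ if $f=0$. Thus $\nu\leq\mu$ and $\|\dr_rf\|_\Omega\lesssim\nu^{-1}$.

\subsection{The equation in the wave zone}

Let $\xi=-1/v$. In the coordinates $(u,\xi)$ the region $\Dom$ is bounded, and $0<u\xi\leq1$ there. The functions
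\[
k=\frac{v^2}{4r^2}=\frac1{(1+u\xi)^2},\qquad\frac1r=\frac{-2\xi}{1+u\xi}
\]
are smooth on its closure. The symbol $*$ denotes a linear or bilinear map whose coefficients are fixed smooth functions of $(u,\xi,\omega)$ on this closure. For $\psi=r\Phi$ we set
\[
\Pc=\dr_u\dr_\xi-k\Delta_\omega,\qquad D\psi=(r^{-1}\dr_\xi\psi,\Omega\psi,\psi),\qquad\Db\psi=(\dr_u\psi,\Omega\psi,\psi).
\]
We have $\Pc\psi=-kr^3\Box\Phi$, $r\Lb\Phi=2\dr_u\psi+\psi/r$ and $r^2L\Phi=(2kr)^{-1}\dr_\xi\psi-\psi$. By \eqref{frame}, equation \eqref{main} becomes
\begin{equation}\label{eq psi}
\Pc\psi=\Nc(\psi,\psi),\qquad\Nc(\psi,\psi')=\Db\psi*D\psi'.
\end{equation}
The vectors $\psi^{[n]}$ solve equations of the same form. Note that $D\bar\psi$ is bounded, together with its $\dr_u$, $\dr_v$ and $\Omega$ derivatives, up to the order given by \eqref{bg}.

\subsection{The reduced system}

We write
\[
\psi=\bar\psi+w,\qquad w=h+z,\qquad h=rH.
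\]
The coefficient of $\dr_uh$ in $\Nc(h,\bar\psi)$ is a matrix $C_0=*D\bar\psi$. It is the map $y\mapsto-2kr^2Q(\dr\ffi,y\,\dr u)$, so \eqref{transport} reads $\dr_\xi h=C_0h$. Hence
\[
h=U\ff,\qquad\ff(u,\omega)=-uf(-u\omega),\qquad\dr_\xi U=C_0U,\qquad U_{|t=0}=\mathrm{Id}.
\]
By \eqref{bg}, $U^{[18]}$, $\dr_\xi U^{[18]}$ and their $u$-derivatives are bounded. Let
\[
m(u)=1+\sup_\omega|\dr_u\ff^{[20]}(u,\omega)|.
\]
Then $m\lesssim1+\|\dr_rf\|_\Omega\lesssim\nu^{-1}$, $m=1$ for $u\geq-R^{-1}$, and
\begin{equation}\label{h bounds}
|h^{[18]}|+|\dr_\xi h^{[18]}|\lesssim\nu,\qquad|\dr_uh^{[18]}|+|\dr_u\dr_\xi h^{[18]}|\lesssim m(u).
\end{equation}
Let $\F_n(u,\omega)$ be the vector of all $\int_{-R}^u\Omega^\alpha\ff\otimes\dr_u\Omega^\beta\ff\,\d u'$ with $|\alpha|+|\beta|\leq n+1$. An integration by parts gives $|\F_{18}|\lesssim\mathcal A(f)+\nu^2\lesssim\mu$. Also $|\dr_u\F_{18}|\lesssim\nu m(u)$.

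\begin{lem}\label{lem reduced}
Let $\zeta=((\bar\psi+h)^{[16]},z^{[8]})$. For $n\leq16$,
\begin{equation}\label{reduced}
\Pc z^{[n]}=\Db\zeta*Dz^{[n]}+\Db z^{[n]}*D\zeta+c_n\dr_u\F_n+O(\nu),\qquad\Pc\F_n=O(\mu),
\end{equation}
where $c_n$, $\Omega c_n$ and $\dr_uc_n$ are bounded.
\end{lem}

\begin{proof}
The error of the approximate solution $\bar\psi+h$ is
\[
\Pc h-\Nc(h,\bar\psi)-\Nc(\bar\psi,h)-\Nc(h,h).
\]
Both $\Pc h$ and $\Nc(h,\bar\psi)$ equal $C_0\dr_uh+O(\nu)$, and $\Nc(\bar\psi,h)=O(\nu)$. Next, $\Nc(h,h)=(U\dr_u\ff)*Dh+O(\nu^2)$, and $Dh$ is linear in $(\ff,\Omega\ff)$ with coefficients depending only on the background. The same holds after $n$ rotations, so the error is $-c_n\dr_u\F_n+O(\nu)$. The other terms in the equation for $z$ are $\Nc(\bar\psi+h,z)+\Nc(z,\bar\psi+h)+\Nc(z,z)$. In the last one, one of the two factors receives at most $8$ rotations. Finally $\Pc\F_n=-k\Delta_\omega\F_n$.
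\end{proof}

We regard \eqref{reduced} as a homogeneous linear system for $\Psi_n=(z^{[n]},\F_n,\mu)$, whose last component is a constant. It has the form
\begin{equation}\label{linear}
\Pc\Psi=A_0\dr_\xi\Psi+\sum_{j=1}^3A_j\Omega_j\Psi+A_*\Psi+C\dr_u\Psi.
\end{equation}
Each $A$ is the sum of $*\Db\zeta$, $*D\zeta$ and a bounded matrix, and $C$ is built from $*D\zeta$ and $c_n$.

At $t=0$ we have $z=0$ and $Lw=f+rg$, so that $|\dr z^{[16]}|\lesssim\mu$. On $u=-R$, both $z$ and $\F_n$ vanish to infinite order. Thus, for $\Psi=\Psi_n$,
\begin{equation}\label{boundary}
|\Psi|+|\Omega\Psi|+|\dr_\xi\Psi|+\nu|\dr_u\Psi|\lesssim\mu\quad\text{on }\Dom\cap(\{t=0\}\cup\{u=-R\}).
\end{equation}

\section{Global existence in the wave zone}\label{sec zone}

The aim of this section is the following proposition.

\begin{prop}\label{prop zone}
The solution $\Phi$ exists in $\{t\geq0,\ u\leq-u_0\}$ and equals $\ffi$ for $u\leq-R$. In $\Dom$,
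\[
|z^{[11]}|+|\dr_\xi z^{[11]}|\lesssim\mu,\qquad|\dr_uz^{[11]}|\lesssim\mu\,m(u).
\]
\end{prop}

\subsection{Linear equations with oscillating coefficients}

We work in $\Dom_T=\Dom\cap\{t\leq T\}$, and no constant depends on $T$. Put $|y|_0=|y|$, $|y|_1=|y|+|\Omega y|$ and $|y|_2=|y|_1+|\dr_\xi y|$.

\begin{mydef}
For $j=0,1,2$, we write $A\in\Rc_j$ if $|A|\lesssim\nu^{-1}$ and $A=\dr_ua+b$ with $|a|_j\lesssim\nu$ and $|b|\lesssim1$. We write $c\in\Mc_j$ if $|c|_j+\nu|\dr_uc|\lesssim1$.
\end{mydef}

Bounded functions belong to $\Rc_2$. The identity $cA=\dr_u(ca)+cb-(\dr_uc)a$ shows that the product of an element of $\Mc_j$ and an element of $\Rc_j$ belongs to $\Rc_j$.

\begin{lem}\label{lem ode}
Let $\dr_uy=Ay+A'$ on a segment of $\Dom_T$ where $v$ and $\omega$ are constant, with $A,A'\in\Rc_0$. If $|y|\lesssim1$ at one point, then $|y|\lesssim1$ and $|y(u)-y(u')|\lesssim|u-u'|^{1/2}$ on the whole segment.
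\end{lem}

\begin{proof}
By adding a constant component to $y$ we may assume $A'=0$. Then $\dr_u((1-a)y)=(b-aA)y$. Here $|b-aA|\lesssim1$, and $|a|\leq\frac12$ since $\nu$ is small. Gr\"onwall's lemma bounds $y$. It follows that $|y(u)-y(u')|\lesssim\min(|u-u'|+\nu,\ |u-u'|/\nu)\lesssim|u-u'|^{1/2}$.
\end{proof}

\begin{prop}\label{prop energy}
Let $\Psi$ be a smooth solution of \eqref{linear} in $\Dom_T$ which satisfies \eqref{boundary}. Assume that $A_0,\dots,A_3\in\Rc_2$, that $A_*,\dr_uC\in\Rc_1$ and that $C\in\Mc_1$. Then
\[
\sup\no\Psi^2+\sup_u\int\no{\dr_\xi\Psi}^2\,\d\xi\lesssim\mu^2.
\]
\end{prop}

\begin{proof}
Set $X=\dr_\xi\Psi-C\Psi$, $\Xb=\dr_u\Psi$ and $Y=(\Omega\Psi,\Psi)$. Then
\begin{equation}\label{eq X}
\dr_uX=k\Delta_\omega\Psi+N,\qquad N=A_0X+\sum_{j=1}^3A_j\Omega_j\Psi+A_4\Psi,
\end{equation}
where $A_4=A_*+A_0C-\dr_uC\in\Rc_1$. Write $A_j=\dr_ua_j+b_j$ and $e^2=|X|^2+|Y|^2+\nu^2|\Xb|^2$. We have
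\begin{equation}\label{three}
\dr_uX=k\Delta_\omega\Psi+O(e/\nu),\qquad\dr_\xi\Xb=k\Delta_\omega\Psi+O(e/\nu),\qquad\Omega X=\dr_\xi\Omega\Psi+O(e).
\end{equation}
The sign $\simeq$ means that the integrals of the two sides over $\mathbb S^2$ differ by $O(\no e^2)$. Multiplying \eqref{eq X} by $2X$, and the second equation of \eqref{three} by $2\nu^2\Xb$, we get
\begin{equation}\label{two}
\dr_u|X|^2+\dr_\xi(k|Y|^2)\simeq2X\cdot N,\qquad\nu^2\dr_u(k|Y|^2)+\nu^2\dr_\xi|\Xb|^2\simeq0.
\end{equation}
We claim that, for $j=1,2,3$,
\begin{align}
X\cdot A_0X&\simeq\dr_u(X\cdot a_0X)+\dr_\xi\Big(k\sum_i\Omega_i\Psi\cdot a_0\Omega_i\Psi\Big),\label{I0}\\
X\cdot A_j\Omega_j\Psi&\simeq\dr_u(X\cdot a_j\Omega_j\Psi)+\dr_\xi(\Omega_j\Psi\cdot a_j\Xb),\label{Ij}\\
X\cdot A_4\Psi&\simeq\dr_u(X\cdot a_4\Psi).\label{I4}
\end{align}
In each case we integrate by parts in $u$ and use \eqref{three}. The terms $O(e/\nu)$ are harmless because they are multiplied by some $a_j=O(\nu)$.

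In \eqref{I4} there remains $-k\Delta_\omega\Psi\cdot a_4\Psi-X\cdot a_4\Xb\simeq0$. In \eqref{I0} there remains
\[
-k(\Delta_\omega\Psi\cdot a_0X+X\cdot a_0\Delta_\omega\Psi)\simeq k\sum_i(\Omega_i\Psi\cdot a_0\Omega_iX+\Omega_iX\cdot a_0\Omega_i\Psi),
\]
and we conclude with the last relation of \eqref{three}. In \eqref{Ij} there remains $-k\Delta_\omega\Psi\cdot a_j\Omega_j\Psi-X\cdot a_j\Omega_j\Xb$. Since $|a_j|_2\lesssim\nu$,
\[
-X\cdot a_j\Omega_j\Xb\simeq\dr_\xi\Omega_j\Psi\cdot a_j\Xb\simeq\dr_\xi(\Omega_j\Psi\cdot a_j\Xb)-k\,\Omega_j\Psi\cdot a_j\Delta_\omega\Psi.
\]
It remains to see that $\Delta_\omega\Psi\cdot a_j\Omega_j\Psi+\Omega_j\Psi\cdot a_j\Delta_\omega\Psi\simeq0$. The field $\Omega_j$ is Killing, so scalar functions $y,y'$ on the sphere satisfy
\[
\Delta_\omega y\,\Omega_jy'+\Omega_jy\,\Delta_\omega y'=\mathrm{div}\big((\Omega_jy')\nabla y+(\Omega_jy)\nabla y'-(\nabla y\cdot\nabla y')\Omega_j\big).
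\]
We apply this to each pair of components of $\Psi$ and move the divergence onto $a_j$. This proves the claim.

Add $\Gamma$ times the second relation of \eqref{two} to the first. We obtain $\dr_ue_1+\dr_\xi e_2\simeq0$, where
\begin{align*}
e_1&=|X|^2+\Gamma\nu^2k|Y|^2+O(\nu|X|^2+\nu|X||Y|),\\
e_2&=k|Y|^2+\Gamma\nu^2|\Xb|^2+O(\nu|Y|^2+\nu|Y||\Xb|).
\end{align*}
For a large constant $\Gamma$ and small $\nu$, we have $e_1\sim|X|^2+\nu^2|Y|^2$ and $e_2\sim|Y|^2+\nu^2|\Xb|^2$. Hence $E_i=\int_{\mathbb S^2}e_i$ satisfy $\dr_uE_1+\dr_\xi E_2\leq\gamma(E_1+E_2)$ for a constant $\gamma$. Multiply by $e^{-\gamma(u+\xi)}$ and integrate over $\Dom_T\cap\{u\leq u_1\}$. The boundary $t=T$ is spacelike and contributes with the good sign. By \eqref{boundary}, $\int_{u=u_1}\no X^2\d\xi\lesssim\mu^2$. Integrating $\dr_\xi\Psi=C\Psi+X$ from $t=0$ ends the proof.
\end{proof}

\subsection{The equation for the remainder}

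We make the bootstrap assumption
\begin{equation}\label{BA}
\sup_u\int\no{\dr_\xi z^{[16]}}^2\,\d\xi\leq1\quad\text{in }\Dom_T.
\end{equation}

\begin{lem}\label{lem coeff}
Under \eqref{BA} we have $|D\psi^{[10]}|+|\dr_\xi w^{[10]}|\lesssim1$ and $|\Db\psi^{[10]}|+|\dr_uD\psi^{[10]}|\lesssim m(u)$. Moreover,
\[
\Db\psi^{[10]}\in\Rc_2,\qquad D\psi^{[9]}\in\Mc_1,\qquad\dr_uD\psi^{[9]}\in\Rc_1.
\]
\end{lem}

\begin{proof}
By \eqref{BA}, \eqref{h bounds}, \eqref{bg} and the Sobolev inequality on $\mathbb S^2$, we have $|\psi^{[14]}|+\int|D\psi^{[13]}|\,\d\xi\lesssim1$. Write \eqref{eq psi} as
\begin{equation}\label{ode xi}
\dr_\xi\dr_u\psi^{[n]}=\mathcal C_n\dr_u\psi^{[n]}+k\Delta_\omega\psi^{[n]}+\psi^{[n+1]}*D\psi^{[n]},\qquad\mathcal C_n=*D\psi^{[n]}.
\end{equation}
Let $\dr_\xi U_n=\mathcal C_nU_n$ with $U_n=\mathrm{Id}$ at $t=0$. At $t=0$ we have $\dr_u\psi^{[n]}=\dr_u\ff^{[n]}+O(1)$. For $n\leq12$ Gr\"onwall's lemma therefore gives
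\begin{equation}\label{structure}
|U_n|+|\Omega U_n|\lesssim1,\qquad\dr_u\psi^{[n]}=U_n\dr_u\ff^{[n]}+O(1)=O(m(u)).
\end{equation}
Using \eqref{ode xi} again, $\int|\dr_uD\psi^{[11]}|\,\d\xi\lesssim\nu^{-1}$. Also $\dr_uU_n=u^{-2}\dr_\xi U_n=O(1)$ at $t=0$. Differentiating the equation for $U_n$ in $u$, we find $U_n\in\Mc_1$ for $n\leq11$. Since $\dr_u\ff^{[n]}\in\Rc_2$, we deduce from \eqref{structure} that $\Db\psi^{[11]}\in\Rc_1$.

Next we subtract the equation for $\bar\psi$ from that for $\psi$. This gives
\begin{equation}\label{ode u}
\dr_u\dr_\xi w^{[n]}=\Db\psi^{[n]}*\dr_\xi w^{[n]}+\Big(k\Delta_\omega w^{[n]}+\Db\psi^{[n]}*w^{[n+1]}+\Db w^{[n]}*D\bar\psi^{[n]}\Big).
\end{equation}
For $n=10$, the coefficient of $\dr_\xi w^{[n]}$ and the bracket belong to $\Rc_0$, because $w^{[11]}$ and $D\bar\psi^{[10]}$ belong to $\Mc_0$. Every incoming ray starts from $t=0$ or from $u=-R$, where $\dr_\xi w^{[10]}$ is bounded. By Lemma \ref{lem ode}, $\dr_\xi w^{[10]}$ is bounded in $\Dom_T$, and so is $D\psi^{[10]}$.

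It follows that $U_{10}\in\Mc_2$, whence $\Db\psi^{[10]}\in\Rc_2$. Equation \eqref{ode xi} gives $|\dr_uD\psi^{[10]}|\lesssim m(u)$, so $D\psi^{[9]}\in\Mc_1$. Inserting this in \eqref{ode xi} yields $\dr_uD\psi^{[9]}\in\Rc_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop zone}]
Assume \eqref{BA}. By Lemma \ref{lem coeff}, \eqref{bg} and \eqref{h bounds}, we have $\Db\zeta\in\Rc_2$, $D\zeta\in\Mc_1$ and $\dr_uD\zeta\in\Rc_1$. Hence Proposition \ref{prop energy} applies to $\Psi_{16}$, and the left side of \eqref{BA} is $O(\mu^2)$. This improves \eqref{BA} if $\mu_0$ is small. By Lemma \ref{lem coeff}, $\dr\Phi$ is bounded in $\Dom_T$ uniformly in $T$. By continuity, the solution exists in all of $\Dom$ and satisfies these bounds.

The Sobolev inequality now gives $|\Psi_{14}|+\int|\dr_\xi\Psi_{14}|\,\d\xi\lesssim\mu$. In \eqref{linear}, the matrices $A$ are $O(m(u))$ and $C$ is bounded. Also $|\dr_u\Psi_{12}|\lesssim\mu m(u)$ at $t=0$. Integrating \eqref{linear} in $\xi$, we get $|\dr_u\Psi_{12}|\lesssim\mu m(u)$ in $\Dom$. In particular $\mu^{-1}\Psi_{12}\in\Mc_0$. Lemma \ref{lem ode}, applied to \eqref{eq X} for $\mu^{-1}\Psi_{11}$, gives $|\dr_\xi\Psi_{11}|\lesssim\mu$.
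\end{proof}

\subsection{The solution behind the large wave}

Let $\Dom'=\Dom\cap\{u\geq-4u_0\}$. There $h=0$, $w=z$ and $m=1$. The next lemma shows that the incoming wave keeps its Besov regularity after crossing the outgoing one.

\begin{lem}\label{lem collar}
In $\Dom'$, the functions $w^{[6]}$ and $\dr_uw^{[5]}$ are $O(1)$ in the Lipschitz norm in $t$. Moreover
\[
\dr_\xi w^{[5]}=V_1\,g^{[5]}(v\omega)+V_2,
\]
where $V_1$ and $V_2$ are $O(1)$ in $C^{1/2}_t$, uniformly in $x$.
\end{lem}

\begin{proof}
Recall that $\dr_t=\dr_u+\xi^2\dr_\xi$. For the first statement, Lemma \ref{lem coeff} and \eqref{ode u} bound all the required derivatives except $\dr_u^2w^{[5]}$. Differentiating \eqref{ode xi} in $u$ gives $\dr_\xi\dr_u^2\psi^{[5]}=\mathcal C_5\dr_u^2\psi^{[5]}+O(1)$ in $\Dom'$. Since $\psi=\bar\psi$ in $\Dom'$ near $t=0$, the function $\dr_u^2\psi^{[5]}$ is bounded.

Write \eqref{ode u} for $n=5$ as $\dr_uy=Ay$, with $y=(\dr_\xi w^{[5]},1)$ and $A\in\Rc_0$. We also have $\dr_vA\in\Rc_0$. Indeed, Lemma \ref{lem coeff} and \eqref{bg} show that $\dr_v\Db\psi^{[5]}$ and $\dr_v\Db w^{[5]}$ belong to $\Rc_0$, that $\dr_vw^{[6]}$ and $\dr_vD\bar\psi^{[5]}$ belong to $\Mc_0$, and that $\dr_vw^{[7]}$ is bounded.

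Let $V(u,u';v)$ be the propagator of this equation. By Lemma \ref{lem ode} it is bounded and $\frac12$-H\"older in $u$. As $V(u,u';v)=V(u',u;v)^{-1}$, the same holds in $u'$. The derivative $\dr_vV$ vanishes at $u=u'$ and solves $\dr_u\dr_vV=A\dr_vV+(\dr_vA)V$. Since $V\in\Mc_0$, Lemma \ref{lem ode} shows that $\dr_vV$ is bounded. Therefore $V(u,\max(-v,-R);v)$ is bounded in $C^{1/2}$ as a function of $(u,v)$, and
\[
y(u,v,\omega)=V(u,\max(-v,-R);v)\Big(\tfrac{v^2}2(f+vg)^{[5]}(v\omega),\ 1\Big).
\]
By \eqref{hypK}, $f^{[5]}$ is bounded in $C^{1/2}_r$. As $f$ and $g$ have bounded support, the lemma follows.
\end{proof}

\section{Global existence through the focus}\label{sec focus}

In this section constants depend only on $Q$. The multipliers $P_M$ act in $t\in\R$, and $\rho$ ranges over $2^\Z$. For a source $G$ on $\R^{1+3}$, set
\[
\|G\|_{\mathcal Y}=\sum_\rho\Big(\|r^2G^{[5]}\|_{L^\infty(\rho\leq r\leq2\rho)}+\sum_{M>1/\rho}\|r^2P_MG^{[5]}\|_{L^\infty(\rho\leq r\leq2\rho)}\Big).
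\]

\begin{prop}\label{prop focus}
There is $\e_1>0$ with the following property. If $G\in C_c^\infty(\R^{1+3})$ and $\|G\|_{\mathcal Y}\leq\e_1$, then the solution of
\[
\Box\phi=Q(\dr\phi,\dr\phi)+G
\]
which vanishes in the past is global and smooth. The solutions for two such sources satisfy $|\phi-\phi'|+r|\dr(\phi-\phi')|\lesssim\|G-G'\|_{\mathcal Y}$.
\end{prop}

\subsection{The iteration space}

Let $\ell\in\{1,2,4,\dots\}$. A function has \emph{degree at most $\ell$} if on each sphere it is a sum of spherical harmonics of degree at most $\ell$. The projection on the degrees in $(\ell/2,\ell]$ is $\Pi_\ell$, with the degree $0$ included in $\Pi_1$. The \emph{spectrum} of a function is the support of its Fourier transform in $t$. For $W>0$ and $W_\rho=\min(\rho,W)$, define
\[
[y]_{\rho,W}=\frac1\ell\sup_{\rho\leq r\leq2\rho}\no y+\sup_{\pm,\,t_0}\left(\frac1{\rho W_\rho}\int_\rho^{2\rho}\int_{|t\pm r-t_0|\leq W_\rho}\no y^2\,\d t\,\d r\right)^{1/2}.
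\]
The value of $\ell$ will be clear from the context. We also set $[y]_{\rho,0}=\sup_W[y]_{\rho,W}$. These seminorms are monotone in $|y|$ and invariant under time translations, so $P_M$ and $P_{\leq M}$ are uniformly bounded for them. They satisfy
\begin{align}
[y]_{\rho,W'}&\lesssim[y]_{\rho,W}&&\text{if }W'\gtrsim\min(\rho,W),\label{F1}\\
[y]_{\rho,0}&\lesssim\ell\,[y]_{\rho,W}&&\text{in all cases},\label{F2}\\
[y]_{\rho,0}&\lesssim\ell^{1/2}[y]_{\rho,\ell/M}&&\text{if $y$ has spectrum in }[-M,M].\label{F3}
\end{align}
For \eqref{F1}, cover a wide strip by thin ones. For \eqref{F2}, use the supremum in the definition. For \eqref{F3}, average along a ray the inequality
\[
\no{y(t)}^2\lesssim\int M\langle M(t-t')\rangle^{-2}\no{y(t')}^2\,\d t',
\]
which follows from $y=P_{\leq2M}y$.

\begin{mydef}
Let $W=\ell/M$. Let $\phi$ be a Lipschitz function on $\R^{1+3}$, of degree at most $\ell$, with spectrum in $[-M,M]$ and with $\Box\phi\in L^1_{loc}$. Assume that for all $\rho$
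\begin{equation}\label{atom}
\big[|\dr\phi|+M|\phi|\big]_{\rho,W}+\frac1\ell\sup_{\rho\leq r\leq2\rho}\no{r\Box\phi}\leq\frac1{\rho+W}.
\end{equation}
Consider the following properties:
\begin{enumerate}
\item[(O)] the spectrum lies in $\{M/4\leq|\tau|\leq M\}$;
\item[(L)] $[|\dr\phi|+M|\phi|]_{\rho,W}\leq W(\rho+W)^{-2}$ for all $\rho$;
\item[(B)] $[r\Box\phi]_{\rho,W}\leq(\rho+W)^{-1}$ for all $\rho$;
\item[(D)] $\sum_\rho[r\dr\phi]_{\rho,0}\leq1$.
\end{enumerate}
We call $\phi$ an $(M,\ell)$-atom if it satisfies (O) and (B), or (L) and (B), or (O) and (D). The space $S$ consists of the sums $\phi=\sum c_j\phi_j$ of $(M_j,\ell_j)$-atoms for which $\sum|c_j|\ell_j^4<\infty$. The norm $\|\phi\|_S$ is the infimum of this quantity.
\end{mydef}

By Bernstein's inequality on the sphere, an atom satisfies
\begin{equation}\label{pointwise}
|\dr\phi|+M|\phi|+r|\Box\phi|\lesssim\ell^2(r+W)^{-1},
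\end{equation}
and each rotation costs a further factor $\ell$. Hence $S$ is a Banach space, on which $|\phi|+r|\dr\phi|+r^2|\Box\phi|\lesssim\|\phi\|_S$. Its norm is invariant under time translations and dyadic dilations.

Let $E$ be the retarded fundamental solution of $\Box$, and let $\chi_\rho=\chi(r/\rho)$. For $\phi\in S$,
\[
E*(\chi_\rho\Box\phi)=\chi_\rho\phi-E*([\Box,\chi_\rho]\phi),
\]
and the last term is bounded by $C\sup_{r\sim\rho}(|\phi|+r|\dr\phi|)$. It follows that
\[
S_0=\Big\{\phi\in S:\ E*(\chi_\rho\Box\phi)\to\phi\text{ in distributions as }\rho\to\infty\Big\}
\]
is a closed subspace of $S$. It contains every $\phi\in S$ for which $|\phi|+r|\dr\phi|\to0$ uniformly as $r\to\infty$. The operator $\Box$ is injective on $S_0$, and we write $\Box^{-1}$ for its inverse. If $G$ vanishes for $t\leq t_0$, so does $\Box^{-1}G$.

Throughout, $\kappa(s)=\min(s,s^{-1})^{1/2}$.

\begin{lem}\label{lem flux}
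An $(M,\ell)$-atom with property (B) satisfies $[\Omega\phi]_{\rho,0}\lesssim\kappa(\rho/W)$.
\end{lem}

\begin{proof}
We may subtract the spherical mean of $\phi$, so that $\no\phi\lesssim\no{\Omega\phi}\lesssim r\no{\dr\phi}$. Let $\psi=r\phi$ and $\kappa=\kappa(\rho/W)$. By \eqref{atom}, $[\Omega\phi]_{\rho,W}\lesssim\kappa^2$ and $[\Lb\psi]_{\rho,W}\lesssim\rho/(\rho+W)$. We have the identity
\[
\Lb\no{\Omega\phi}^2+L\no{\Lb\psi}^2=\frac2r\no{\Omega\phi}^2-2\langle r\Box\phi,\Lb\psi\rangle.
\]
Multiply it by a cutoff to $r\sim\rho$ and by $\chi((u-u_1)/W_\rho)$, and integrate over $u\leq u_1$. Using (B), we get
\[
\frac1\rho\int_{u=u_1,\ \rho\leq r\leq2\rho}\no{\Omega\phi}^2\,\d r\lesssim\kappa^4+\frac{W_\rho\,\rho}{(\rho+W)^2}\lesssim\kappa^2.
\]
Incoming rays are treated by reversing time.
\end{proof}

\subsection{The linear estimate}

The proof of the next proposition is given in Appendix \ref{app}.

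\begin{prop}\label{prop linear}
Let $W=\ell/M$, and let $G=\Pi_\ell G$ be supported in $\{\rho\leq r\leq2\rho\}$, with $[r^2G]_{\rho,W}\leq1$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $W\leq\rho$ and $G$ has spectrum in $\{M/4\leq|\tau|\leq M\}$;
\item $W=\rho$ and $G$ has spectrum in $[-M,M]$.
\end{enumerate}
Then $E*G\in S_0$ and $\|E*G\|_S\lesssim\ell^4$.
\end{prop}

\begin{coro}\label{coro linear}
We have $\|\Box^{-1}G\|_S\lesssim\|G\|_{\mathcal Y}$. If $G$ has degree at most $\ell$ and spectrum in $[-M,M]$, and if $W=\ell/M$, then
\[
\|\Box^{-1}G\|_S\lesssim\ell^4\sum_\rho\big(1+\log_+(\rho/W)\big)[r^2G]_{\rho,W}.
\]
The logarithm can be dropped if the spectrum lies in $\{M/16\leq|\tau|\leq M\}$.
\end{coro}

\begin{proof}
Apply Proposition \ref{prop linear} to each term of
\[
G=\sum_{\ell',\rho}\mathbf 1_{\rho\leq r<2\rho}\,\Pi_{\ell'}\Big(P_{\leq\ell'/\rho}G+\sum_{M'>\ell'/\rho}P_{M'}G\Big).
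\]
The first bound follows from $\no{\Pi_{\ell'}G}\lesssim\ell'^{-5}\no{G^{[5]}}$. For the second, only $\ell'\leq\ell$ and $M'\leq2M$ occur. By the covering argument of \eqref{F1}, the seminorm of each term is $O(\ell/\ell')[r^2G]_{\rho,W}$. For given $\ell'$ and $\rho$, the number of non-zero terms is $O(1+\log_+(\rho/W)+\log(\ell/\ell'))$. It is $O(1)$ under the last assumption. The weight $\ell'^4$ makes the sum over $\ell'$ converge.
\end{proof}

\subsection{The bilinear estimate}

\begin{prop}\label{prop bilinear}
For $\phi,\phi'\in S$ we have $\|\Box^{-1}Q(\dr\phi,\dr\phi')\|_S\lesssim\|\phi\|_S\|\phi'\|_S$.
\end{prop}

\begin{proof}
It is enough to treat a scalar null form $Q$ and two $(M_j,\ell_j)$-atoms $\phi_j$ with $\ell_1\leq\ell_2=\ell$. We write $\preceq$ for an inequality up to a factor $C\ell_1^4$. The aim is then $\|\Box^{-1}Q(\dr\phi_1,\dr\phi_2)\|_S\preceq\ell^4$. Set
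\[
M=\max(M_1,M_2),\qquad W=\ell/M,\qquad W_2=\ell/M_2.
\]
We write $M_1\ll M_2$ if $8M_1\leq M_2$, and $M_1\sim M_2$ if neither $M_1\ll M_2$ nor $M_2\ll M_1$.

We say that the interaction is \emph{separated} if $M_1\not\sim M_2$ and the atom with the larger frequency satisfies (O). All the products below have degree at most $4\ell$ and spectrum in $[-2M,2M]$. In the separated case their spectrum lies in $\{M/8\leq|\tau|\leq2M\}$. For a source $G$, put $c_\rho=[r^2G]_{\rho,W}$. By Corollary \ref{coro linear}, it suffices to prove $\sum c_\rho\preceq1$ in the separated case, and $\sum c_\rho(1+\log_+(\rho/W))\preceq1$ otherwise.

By \eqref{pointwise}, $r|\dr\phi_1|\preceq\min(1,M_1r)$. If $\phi_1$ satisfies (L), then $r|\dr\phi_1|\preceq\kappa(M_1r)^2$. By \eqref{F1} and \eqref{F2},
\begin{equation}\label{phi2}
[r\dr\phi_2]_{\rho,W}\lesssim\frac\rho{\rho+W_2}\times
\begin{cases}1&\text{if }M_1\lesssim M_2\text{ or }\rho\leq W,\\ \ell&\text{in all cases.}\end{cases}
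\end{equation}

\medskip\noindent\emph{Step 1: the cases which need no normal form.} Take $G=Q(\dr\phi_1,\dr\phi_2)$.
\begin{itemize}
\item Suppose $M_1\ll M_2$ and $\phi_2$ satisfies (L). Then $c_\rho\preceq\kappa(\rho/W)$.
\item Suppose $\phi_1$ satisfies (L) and we are not in the previous case. If $M_1\ll M_2$, the interaction is separated and $c_\rho\preceq\kappa(M_1\rho)$. Otherwise $M\sim M_1$. Then $c_\rho\preceq\kappa(M_1\rho)$ for $\rho\leq W$, and $c_\rho\preceq\ell/(M_1\rho)\lesssim W/\rho$ for $\rho\geq W$.
\item Suppose the interaction is separated and $\phi_2$ satisfies (D). Then $\sum c_\rho\preceq1$.
\end{itemize}
In the remaining cases $\phi_1$ satisfies (O). We list them, together with a radius $r_*\gtrsim1/\min(M_1,M_2)$:
\begin{enumerate}[label=(\Roman*)]
\item $M_1\ll M_2$, $\phi_2$ satisfies (O) and (B), and $r_*=1/M_1$;
\item $M_1\sim M_2$, and $r_*=W$;
\item $M_2\ll M_1$, $\phi_2$ satisfies (B), and $r_*=1/M_2$.
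\end{enumerate}
Cases (I) and (III) are separated.

\medskip\noindent\emph{Step 2: the normal form.} Let $\psi_1=r\phi_1$. For $r\geq r_*$, \eqref{pointwise} gives
\[
M_1|\psi_1|+|\dr\psi_1|\preceq1,\qquad|L\Lb\psi_1|=|r^{-2}\Delta_\omega\psi_1-r\Box\phi_1|\preceq r^{-1}.
\]
Fix $\eta\in C_c^\infty(0,1)$ with integral $1$, and average along rays:
\[
\mathsf M_\pm y(t,r)=\int y\Big(t\pm\frac s{M_1},r+\frac s{M_1}\Big)\eta(s)\,\d s.
\]
By (O), $\dr_t$ and $\dr_t^{-1}$ act on $\psi_1$ and its derivatives as convolutions with kernels of mass $O(M_1)$ and $O(M_1^{-1})$. Define
\[
\alpha_+=\tfrac12\dr_t^{-1}\mathsf M_+\Lb\psi_1,\qquad\alpha_-=\tfrac12\dr_t^{-1}\mathsf M_-L\psi_1,\qquad a=-\frac{\theta(r/r_*)}r\,(p_+\alpha_++p_-\alpha_-),
\]
with $p_\pm$ as in \eqref{frame}.

We have $|\alpha_+|\preceq M_1^{-1}$ and $|L\alpha_+|\preceq(M_1r)^{-1}$. A further derivative $L$ falls on $\eta$ and costs $M_1$. Since $\Lb=2\dr_t-L$, it follows that $|\Lb L\alpha_+|\preceq r^{-1}$. It also follows that
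\[
\Lb\alpha_+=\mathsf M_+\Lb\psi_1-L\alpha_+,\qquad\text{so that}\qquad|\Lb\alpha_+-\Lb\psi_1|\preceq(M_1r)^{-1}.
\]
The same holds for $\alpha_-$, with $L$ and $\Lb$ exchanged. Two rotations of $\alpha_\pm$ cost $\ell_1^2$, which is still covered by $\preceq$. Therefore
\begin{equation}\label{a bounds}
|a|+|\Omega a|\preceq\frac1{M_1r},\qquad|\dr a|\preceq\frac1r,\qquad|\Box a|\preceq\frac1{r^2},
\end{equation}
and for $r\geq2r_*$
\[
|\Lb a+p_+\Lb\phi_1|+|La+p_-L\phi_1|\preceq\frac1{M_1r^2}.
\]
The function $a$ has degree at most $\ell_1+1$, and its spectrum is contained in that of $\phi_1$.

Set $G=Q(\dr\phi_1,\dr\phi_2)-\Box(a\phi_2)$. By \eqref{frame}, the term $2Q_0(\dr a,\dr\phi_2)$ cancels the leading part of $Q(\dr\phi_1,\dr\phi_2)$ for $r\geq2r_*$. We obtain
\begin{equation}\label{G bound}
r^2|G|\preceq\mathbf 1_{r\leq2r_*}\min(1,M_1r)\,r|\dr\phi_2|+\mathbf 1_{r\geq r_*}\left(\frac{|\dr\phi_2|+r|\Box\phi_2|}{M_1}+|\phi_2|+|\Omega\phi_2|\right).
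\end{equation}

\medskip\noindent\emph{Step 3: the new source.} By \eqref{phi2}, the first term of \eqref{G bound} contributes $O(\rho/r_*)$ to $c_\rho$ in all three cases. Consider the bracket, for $\rho\gtrsim r_*$.

In case (I) it contributes $O(r_*/\rho+\kappa(\rho/W_2))$, by \eqref{atom}, (B) and Lemma \ref{lem flux}. In case (II), \eqref{atom} alone gives $O(\ell/(M\rho))=O(r_*/\rho)$. In case (III), \eqref{F3} gives
\begin{equation}\label{gain}
\frac1{M_2}\big[|\dr\phi_2|+M_2|\phi_2|+r|\Box\phi_2|\big]_{\rho,0}\lesssim\frac{\ell^{1/2}}{M_2\rho+\ell}\leq\Big(\frac{r_*}\rho\Big)^{1/2},
\end{equation}
and Lemma \ref{lem flux} handles $\Omega\phi_2$. Thus
\[
c_\rho\preceq\kappa(\rho/r_*)+\kappa(\rho/W_2)
\]
in all three cases. This is enough, because (I) and (III) are separated and $r_*\sim W_2\sim W$ in (II).

\medskip\noindent\emph{Step 4: the correction.} Let $n_2=|\dr\phi_2|+M_2|\phi_2|$. The function $a\phi_2$ is supported in $r\geq r_*$, and \eqref{a bounds} gives
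\[
|\dr(a\phi_2)|+M|a\phi_2|\preceq\frac{n_2}{\min(M_1,M_2)\,r},\qquad r|\Box(a\phi_2)|\preceq n_2+\frac{|\Box\phi_2|}{M_1}.
\]
The following statements hold up to a factor $C\ell_1^4$, with the parameters $(2M,4\ell)$.
\begin{itemize}
\item In case (I), $a\phi_2$ inherits \eqref{atom} and (B) from $\phi_2$.
\item In case (II), $(Mr)^{-1}\leq\ell^{-1}W/r$. This gives \eqref{atom} and (L). It also gives (B), since the factor $\ell^{-1}$ compensates the loss in the bound \eqref{atom} for $\Box\phi_2$.
\item In case (III), \eqref{gain} gives (D), as well as the first part of \eqref{atom} for $\rho\geq W$. For $\rho\leq W$ we use $[n_2]_{\rho,W}\lesssim W_2^{-1}\leq W^{-1}$. The second part of \eqref{atom} follows from $\no{n_2}+\no{r\Box\phi_2}\lesssim\ell(r+W_2)^{-1}$.
\end{itemize}
In cases (I) and (III), $a\phi_2$ is the sum of $O(1)$ pieces $P_{M'}(a\phi_2)$ with $M'\sim M$, and these satisfy (O). Hence $\|a\phi_2\|_S\preceq\ell^4$ in every case. The decay of $a\phi_2$ as $r\to\infty$ shows that it belongs to $S_0$. Finally $\Box^{-1}Q(\dr\phi_1,\dr\phi_2)=a\phi_2+\Box^{-1}G$.
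\end{proof}

\begin{proof}[Proof of Proposition \ref{prop focus}]
By Corollary \ref{coro linear} and Proposition \ref{prop bilinear}, the map $\phi\mapsto\Box^{-1}(Q(\dr\phi,\dr\phi)+G)$ is a contraction on a small ball of $S_0$. Its fixed point $\phi$ vanishes in the past and satisfies $\|\phi\|_S\lesssim\e_1$. It depends on $G$ in a smooth and Lipschitz way. It only remains to show that $\phi$ is regular on the axis.

The time translates of $G$ form a smooth curve in $\mathcal Y$. Hence those of $\phi$ form a smooth curve in $S$, and $\dr_t\phi$ and $\dr_t^2\phi$ are bounded. For almost every $t$, we therefore have
\[
|\Delta\phi|\lesssim1+|\nabla\phi|^2,\qquad|\nabla\phi|\lesssim\e_1/r.
\]
The function $y=|\nabla(\chi(r)\phi)|$ then satisfies $y\leq C\langle x\rangle^{-2}+C\e_1|x|^{-2}*(|x|^{-1}y)$, where $*$ is the convolution on $\R^3$. For $0<\gamma<2$, the function $|x|^{-2}*|x|^{-1-\gamma}$ is a finite multiple of $|x|^{-\gamma}$. For small $\e_1$, the operator in the last term thus has norm at most $\frac12$ on both $|x|^{-1}L^\infty$ and $|x|^{-1/4}L^\infty$. Iterating the inequality gives $y\lesssim r^{-1/4}$. Then $|\Delta\phi|\lesssim r^{-1/2}$ near the axis, so $\nabla\phi$ is bounded, uniformly in $t$. By the local theory $\phi$ is smooth.
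\end{proof}

\section{Proof of the main theorem}\label{sec glue}

We join the two regions by a cutoff. Let $\zeta_0(t)$ vanish for $t\leq-u_0$ and equal $1$ for $t\geq0$. Let $\zeta_1(u)$ vanish for $u\leq-3u_0$ and equal $1$ for $u\geq-2u_0$. We take both smooth, so that $\varsigma=\zeta_0\zeta_1$ is smooth on $\R^{1+3}$.

Consider the past set $\mathcal O=\{u<-u_0\}\cup\{t<u_0\}$. On $\mathcal O\cap\operatorname{supp}\varsigma$ we define $\Phi$ by Proposition \ref{prop zone} in $\Dom$, and by $\Phi=\ffi$ for $|t|\leq u_0$. The two definitions agree by finite speed of propagation. Set
\[
G=\Box(\varsigma\Phi)-Q(\dr(\varsigma\Phi),\dr(\varsigma\Phi))\ \text{ in }\mathcal O,\qquad G=0\ \text{ elsewhere}.
\]
This function is smooth, since it vanishes for $t>0$ and $u>-2u_0$. Define $\bar G$ in the same way from $\ffi$. For $t\geq0$, both are supported in $\{-3u_0\leq u\leq-2u_0\}$, where
\begin{equation}\label{G formula}
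-kr^3G=\zeta_1'\,\dr_\xi\psi+\zeta_1\Nc(\psi,\psi)-\Nc(\zeta_1\psi,\zeta_1\psi).
\end{equation}

\begin{lem}
We have $\|G-\bar G\|_{\mathcal Y}\lesssim\mu|\log\mu|$. We also have $\|\bar G\|_{\mathcal Y}\leq C\e$, with $C$ independent of $K$.
\end{lem}

\begin{proof}
For $t\leq0$ the source $\bar G$ is supported in a fixed compact set. Together with \eqref{bg} and \eqref{G formula}, this gives
\[
|r^2\bar G^{[5]}|\lesssim\e\min(r^2,r^{-\delta-1/2}),\qquad|r^2\dr_t\bar G^{[5]}|\lesssim\e\min(r^2,1).
\]
We use the first bound for small $M$ and the second for large $M$. The contribution of the shell $r\sim\rho$ to $\|\bar G\|_{\mathcal Y}$ is then $O(\e\min(\rho^2,\rho^{-\delta-1/2})(1+|\log\rho|))$. This is summable because $\delta>-\frac12$.

The difference $G-\bar G$ is supported in $\{t\geq u_0,\ -3u_0\leq u\leq-2u_0\}$. By \eqref{G formula},
\[
r^3(G-\bar G)^{[5]}=*\,\dr_\xi w^{[5]}+\Db\psi^{[5]}*Dw^{[5]}+\Db w^{[5]}*D\bar\psi^{[5]}.
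\]
This is $O(\mu)$ by Proposition \ref{prop zone}. By Lemma \ref{lem collar}, it equals $V_1'g^{[5]}(v\omega)+V_2'$ with $V_1',V_2'$ bounded in $C^{1/2}_t$. After multiplying by a cutoff in $\Dom'$, we may assume that this holds for all $t\in\R$. Since $|g^{[5]}|\lesssim\mu$, we have $|V_2'|\lesssim\mu$. By \eqref{besov}, the shell $r\sim\rho$ contributes at most a constant times
\[
\frac1\rho\Big(\mu\log(2+\rho)+\|g\|_{\mathcal B}+\sum_{M\geq1}\min(\mu,M^{-1/2})\Big).
\]
Only $\rho\gtrsim1$ occurs, and the sum over $\rho$ is $O(\mu|\log\mu|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Choose $\e_0$ so that Proposition \ref{background} holds and $\|\bar G\|_{\mathcal Y}\leq\e_1/2$. Then choose $\mu_0$ so that Section \ref{sec zone} applies and $\|G-\bar G\|_{\mathcal Y}\leq\e_1/2$.

Let $T>0$. Multiply $G$ and $\bar G$ by $\chi(r/\rho)$, with $\rho$ so large that they do not change for $t\leq T$. The new sources are compactly supported. Their norms, and that of their difference, have not increased. Proposition \ref{prop focus} gives global smooth solutions $\phi$ and $\bar\phi$ with
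\[
|\phi-\bar\phi|+r|\dr(\phi-\bar\phi)|\lesssim\mu|\log\mu|.
\]
By uniqueness, $\bar\phi=\varsigma\ffi$ for $t\leq T$, and $\phi=\varsigma\Phi$ in $\mathcal O\cap\{t\leq T\}$. Thus $\phi$ extends $\Phi$ to $\{0\leq t\leq T,\ u\geq-2u_0\}$, where it solves \eqref{main}. There $H=0$, so \eqref{conclusion} holds with a constant independent of $T$.

In $\Dom$ we have $\Phi-\ffi-H=z/r$. The required bounds, without the logarithm, follow from Proposition \ref{prop zone} and \eqref{h bounds}. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\section{Sharpness of the assumptions}

We prove Theorem \ref{thm sharp}. Fix a smooth function $\chi_*$ supported in $(1,4)$ and equal to $1$ on $[2,3]$. In each example one unknown $w$ solves
\[
\Box w=-Q_0(\dr w,\dr w)+\mathcal V,\qquad w_{|t=0}=0.
\]
As long as $w$ is smooth, $\Theta=e^w$ solves $\Box\Theta=\mathcal V\Theta$. This will be a linear equation for $\Theta$, and we show that its solution vanishes somewhere. Since $e^w$ cannot vanish, $w$ blows up.

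\subsection{Amplitudes above the threshold}

We prove (a). Take a real unknown $\phi$ and a complex unknown $w$, so that $d=3$, with
\[
\Box\phi=0,\qquad\Box w=-Q_0(\dr w,\dr w)+iQ_{12}(\dr\phi,\dr w).
\]
Then $\Box\Theta=iQ_{12}(\dr\phi,\dr\Theta)$. Let $F_0=(\chi_*(r)/r,0,0)$ and $q=r-t$. The function $\phi$ is radial, and $r\phi=\lambda^\sigma\cos(q/\lambda)$ in $\{t\geq0,\ q\geq2,\ v\leq3\}$.

Choose $q_1\in[2,2+2\pi\lambda]$ such that $-\sin(q/\lambda)\geq\frac12$ on $[q_1,q_1+\lambda]$. Let $l=\lfloor\lambda^{\sigma-1}/4\rfloor$ and $0<\gamma<\frac12-\sigma$. Let $\eta\in C_c^\infty(\frac12,1)$ be non-negative with integral $1$. The background data vanish, except for
\[
\dr_tw_{|t=0}=e^{-\lambda^{-\gamma}}\,\eta\Big(\frac{r-q_1}\lambda\Big)\frac{(\omega_1+i\omega_2)^l}r.
\]
They are $O(\lambda^N)$ in $C^N$ for every $N$.

Since $Q_{12}(\dr\phi,\dr\Theta)=r^{-1}\dr_r\phi\,(x_1\dr_2-x_2\dr_1)\Theta$, the variables separate. We have $\Theta=1+r^{-1}y(t,r)(\omega_1+i\omega_2)^l$, where $y$ is real and
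\[
\dr_t^2y-\dr_r^2y=Vy,\qquad V=\frac l{r^2}\,(r\dr_r\phi-l-1).
\]
In $\{q_1\leq q\leq q_1+\lambda,\ v\leq3\}$ and for small $\lambda$, we have $V\geq V_0:=c\lambda^{2\sigma-2}$ with $c>0$. Also $y=0$ for $q\geq q_1+\lambda$. Iterating d'Alembert's formula shows that $y\geq0$ in $\{q\geq q_1,\ v\leq3\}$.

Use the coordinates $s_1=q_1+\frac\lambda2-q\in[0,\frac\lambda2]$ and $s_2=v-q_1-\lambda\in[0,\frac12]$. The same formula gives
\[
y(s_1,s_2)\geq\frac\lambda2e^{-\lambda^{-\gamma}}+\frac{V_0}4\int_0^{s_1}\int_0^{s_2}y.
\]
By iteration, and since $n!^2\leq(2n)!$,
\[
y\Big(\frac\lambda2,\frac12\Big)\geq\frac\lambda2e^{-\lambda^{-\gamma}}\sum_{n\geq0}\frac{(V_0\lambda/16)^n}{n!^2}\geq\frac\lambda2e^{-\lambda^{-\gamma}}\cosh\Big(\frac{\sqrt c}4\lambda^{\sigma-1/2}\Big).
\]
This exceeds $3$ for small $\lambda$, so $y/r\geq1$ at a point with $t\leq1$. The function $(\omega_1+i\omega_2)^l$ takes every value in the closed unit disc. Hence $\Theta$ vanishes somewhere on the corresponding sphere.

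\subsection{A large area}

We prove (b). Consider the real system
\[
\Box\phi_1=\Box\phi_2=0,\qquad\Box w=-Q_0(\dr w,\dr w)+Q_{01}(\dr\phi_1,\dr\phi_2),
\]
with zero data for $w$ and with
\[
\phi_1+i\phi_2=\Gamma\lambda^{1/2}r^{-1}\chi_*(r-t)e^{iu/\lambda}.
\]
The data have the form \eqref{data} with $g=-f/r$, and they satisfy the stated bounds for each fixed $\Gamma$. Since $L\phi_j=-\phi_j/r$,
\[
Q_{01}(\dr\phi_1,\dr\phi_2)=\frac{\omega_1}r(\phi_1\dr_t\phi_2-\phi_2\dr_t\phi_1)=\Gamma^2\,\frac{\omega_1\chi_*(r-t)^2}{r^3},
\]
which does not depend on $\lambda$. Let $x_*=(2,0,0)$. The function $\Theta(t/\Gamma,x_*+x/\Gamma)$ has data $(1,0)$. It solves a wave equation whose potential tends to $\frac18$ locally uniformly as $\Gamma\to\infty$. By Duhamel's formula it converges locally uniformly to $\cos(t/\sqrt8)$. For a large fixed $\Gamma$, the function $\Theta$ therefore changes sign before $t=1$.

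\subsection{A large incoming wave}

We prove (c). Take $d=1$, $\mathcal V=0$ and $g_0=\chi_*(r)$. Kirchhoff's formula gives $\Theta(t,0)=1+t\chi_*(t)\cos(t/\lambda)$. For small $\lambda$ this vanishes at some $t<3$. The proof of Theorem \ref{thm sharp} is complete.

\appendix

\section{The linear wave equation}\label{app}

We prove Proposition \ref{prop linear}. By scaling we may assume $W=1$, so that $M=\ell$ and $\rho\geq1$. Let $\phi=E*G$ and $\psi=r\phi$. Then $\phi=\Pi_\ell\phi$, the spectrum of $\phi$ lies in that of $G$, and $\Box\phi=0$ for $r<1$. Since $G$ has bounded spatial support, $\phi$ belongs to $S_0$ as soon as it belongs to $S$. A \emph{square} is a square in the half-plane of $(t,r)$ with sides parallel to the axes.

\subsection{The estimate on unit squares}

\begin{lem}\label{lem square}
On every unit square, $\iint\no\psi^2\,\d t\,\d r\lesssim\ell^{-2}$.
\end{lem}

\begin{proof}
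In case (ii), let $G_n=\mathbf 1_{n\leq t<n+1}G$ and $\phi_n=E*G_n$. Then $\|G_n\|_{L^1_tL^2_x}\lesssim1$ and $G_n$ is supported in $r\leq2$. Hence $G_n$ and $\Omega G_n$ are bounded in $L^1_t\dot H^{-1}_x$, and
\[
\|\phi_n(t)\|_{L^2}+\|\Omega\phi_n(t)\|_{L^2}\lesssim1.
\]
The left side controls $\ell\|\phi_n(t)\|_{L^2}$. By the strong Huygens principle $\phi_n$ is supported in $|u-n|\leq3$. A unit square meets $O(1)$ of these sets, and the lemma follows.

In case (i), we first multiply $G$ by $\eta(\epsilon t)$, where $\eta$ is a Schwartz function with compact spectrum and $\eta(0)=1$. For small $\epsilon$ the spectrum stays in $\{\ell/8\leq|\tau|\leq2\ell\}$. Our bounds will not depend on $\epsilon$, and we let $\epsilon\to0$ at the end by dominated convergence in the retarded integral. We may thus assume that the energy of $\phi$ is bounded and tends to $0$ as $t\to-\infty$.

Let $T\geq1$ and $\beta(s)=\chi((s-t_0)/T)$. The equation $L\Lb\psi-r^{-2}\Delta_\omega\psi=-rG$ gives
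\begin{multline*}
\Lb\big(\beta(v)\no{L\psi}^2+\beta(u)\no{\Omega\phi}^2\big)+L\big(\beta(u)\no{\Lb\psi}^2+\beta(v)\no{\Omega\phi}^2\big)\\
=-2\big\langle rG,\ \beta(v)L\psi+\beta(u)\Lb\psi\big\rangle+b\,\no{\Omega\phi}^2,
\end{multline*}
where
\[
b=2\Big(\beta'(u)+\beta'(v)-\frac{\beta(v)-\beta(u)}r\Big).
\]
As $v-u=2r$, the function $b$ is the error in the trapezoidal rule for $\beta'$. Hence $|b|\lesssim T^{-1}\min(1,r^2/T^2)$. It is supported in the two null strips $|u-t_0|\leq T$ and $|v-t_0|\leq T$. No boundary term appears at $r=0$, because $\phi$ is smooth there and $\psi$ vanishes. Set
\[
\mathcal E^2=\sup_{t,t_0}\int_0^\infty\big(\beta(v)\no{L\psi}^2+\beta(u)\no{\Lb\psi}^2\big)\,\d r<\infty.
\]
The operator $\ell\dr_t^{-1}$ acts on $\dr_t\psi$ by convolution with a kernel of bounded mass. Therefore, on every square of side $T$,
\begin{equation}\label{Tsquare}
\iint\big(\no{L\psi}^2+\no{\Lb\psi}^2+\ell^2\no\psi^2\big)\lesssim T\mathcal E^2.
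\end{equation}
We cover the two strips by such squares, with $O(1)$ of them at each distance $T+r\sim nT$. This gives
\[
\iint|b|\,\no{\Omega\phi}^2\lesssim\frac1T\iint_{\text{strips}}\frac{\ell^2\no\psi^2}{(T+r)^2}\lesssim\frac1T\sum_{n\geq1}\frac{T\mathcal E^2}{n^2T^2}\lesssim\frac{\mathcal E^2}{T^2}.
\]
By Cauchy--Schwarz and \eqref{Tsquare}, the source term contributes at most $C_T\,\rho\,[rG]_{\rho,1}\mathcal E\lesssim C_T\mathcal E$. Integrating the identity from $t=-\infty$, we obtain $\mathcal E^2\leq CT^{-2}\mathcal E^2+C_T\mathcal E$. We fix $T$ large. Then $\mathcal E\lesssim1$, and \eqref{Tsquare} proves the lemma.
\end{proof}

\subsection{Derivatives and the axis}

\begin{lem}\label{lem interior}
Let $\phi'$ have degree at most $\ell$ and spectrum in $[-M',M']$, and assume $W'=\ell/M'\leq\rho'$. In the strip $\rho'\leq r\leq2\rho'$, assume that $\no{r\Box\phi'}\leq cM'$, and that the quadratic mean of $M'\no{r\phi'}$ on each square of side $W'$ is at most $c$. Then
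\[
\big[r|\dr\phi'|+M'r|\phi'|\big]_{\rho',W'}\lesssim c.
\]
\end{lem}

\begin{proof}
Let $\psi'=r\phi'$. In the quadratic means, $\dr_t$ and $r^{-1}\Omega$ each cost $O(M')$. We use the equation
\[
\dr_r^2\psi'=\dr_t^2\psi'-r^{-2}\Delta_\omega\psi'+r\Box\phi'
\]
and interpolation in $r$. They show that $\dr_t^i\dr_r^j\psi'$ has quadratic mean $O(cM'^{\,i+j-1})$ for $i,j\leq2$. This bounds the integral part of the seminorm. The Sobolev inequality on a square of side $1/M'$, with at most one derivative in each variable, then gives
\[
\no{\dr_t\psi'}+\no{\dr_r\psi'}+M'\no{\psi'}\lesssim cM'W'=c\ell.
\]
This bounds the supremum part.
\end{proof}

We claim that, for every dyadic $\rho'$,
\begin{equation}\label{all rho}
\big[|\dr\phi|+\ell|\phi|+r|\Box\phi|\big]_{\rho',1}\lesssim(1+\rho')^{-1}.
\end{equation}
The bound for $\Box\phi$ is the hypothesis. For $\rho'\geq\frac12$, the rest follows from Lemmas \ref{lem square} and \ref{lem interior}, with $W'=\min(1,\rho')$.

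Let $\rho'\leq\frac14$. In the unit ball $\Delta\phi=\dr_t^2\phi$, and $\dr_t$ costs $O(\ell)$. Lemma \ref{lem square}, interior elliptic estimates and interpolation give
\[
\|\nabla^j\phi\|_{L^2([t_0,t_0+1]\times\{r\leq1/2\})}\lesssim\ell^{j-1}\qquad\text{for }j\leq4.
\]
If $\ell\leq16$, then $\phi$ and $\dr\phi$ are bounded for $r\leq\frac12$ by Sobolev embedding, which proves \eqref{all rho}.

If $\ell\geq32$, then $\nabla^j\phi$ contains only degrees larger than $\ell/2-j$. Hence $\no\phi\lesssim(r/\ell)^3\no{\nabla^3\phi}$. On a square of side $\rho'$ in the strip $\rho'\leq r\leq2\rho'$, we obtain
\[
\iint\no\phi^2\,\d t\,\d r\lesssim\rho'^4\ell^{-6}\cdot\ell^4=\rho'^4\ell^{-2}.
\]
So the quadratic mean of $\ell\no\phi$ is $O(\rho')$. Lemma \ref{lem interior} applies with $M'=\ell/\rho'$ and $c=O(\rho')$, and gives \eqref{all rho}.

\subsection{Decomposition into atoms}

In case (i), \eqref{all rho} says that $\phi$ is a bounded multiple of an atom satisfying (O) and (B).

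In case (ii), let $M_j=2^{-j}\ell$ and $\theta_j=\theta(2^{-j-3}r)$ for $j\geq-1$. Since $\phi=P_{\leq M_{-1}}\phi$,
\[
\phi=(1-\theta_{-1})\phi+\sum_{j\geq-1}\theta_jP_{M_j}\phi+\sum_{j\geq0}(\theta_{j-1}-\theta_j)P_{\leq M_j}\phi.
\]
By \eqref{all rho}, the first term is a bounded multiple of an atom satisfying (L) and (B).

The terms of index $j$ are supported where $r\geq\max(4,2^{j+2})$, and $\Box\phi=0$ there. By Lemma \ref{lem square}, we may apply Lemma \ref{lem interior} to $P_{M_j}\phi$ and $P_{\leq M_j}\phi$ in this region, with $M'=M_j$, $W'=2^j$ and $c=O(2^{-j})$. The commutator of $\Box$ with the cutoffs is bounded by $r^{-1}(|\dr\phi'|+M_j|\phi'|)$, where $\phi'$ is either of these two functions.

The terms of index $j$ are therefore $O(2^{-j})$ times $(M_j,\ell)$-atoms satisfying (B). Those in the first sum satisfy (O). Those in the second sum are supported in $r\sim2^j$ and satisfy (L). Summing over $j$ gives $\|\phi\|_S\lesssim\ell^4$, which proves Proposition \ref{prop linear}.

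\end{document}
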